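# Homomorphisms of Fourier–Stieltjes algebras without complete boundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all homomorphisms $A(G)\to B(H)$ when $G$ is any locally compact group and $H$ has finitely many connected components. The classification also holds with $A(G)$ replaced by the Fourier–Stieltjes algebra of a Euclidean or $p$-adic motion group, or by a generalized spine algebra. For arbitrary $H$, we extend Stokke's fusion theorems to all homomorphisms whose symbol takes partial isometries as values. Finally, we disprove Spronk's conjecture on mixed piecewise affine maps, with $G$ amenable and $H$ discrete.

## 1. Introduction

Let $G,H$ be locally compact groups, and let $H_0$ be the identity component of $H$. Let $A$ be a nonzero closed translation-invariant subalgebra of $B(G)$. Then $A$ is the closed span of the coefficients of a continuous unitary representation $\pi$ on a Hilbert space $\mathcal H$, and $A^*=\pi(G)''$. The set
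$$S=\Delta(A)\cup\{0\}$$
of multiplicative functionals is a weak\*-compact $*$-semigroup of contractions [St, Corollary 1.6 and its proof].

Every algebra homomorphism $\varphi:A\to B(H)$ is bounded and has the form
$$\varphi(u)(h)=j_\alpha u(h):=\langle\alpha(h),u\rangle$$
for a unique weak\*-continuous *symbol* $\alpha:H\to S$. We call $\varphi$ $2$-positive, completely contractive, and so on, when $\varphi^*$ is.

A map $\alpha$ from a coset into $S$ is *affine* if $\alpha(xy^{-1}z)=\alpha(x)\alpha(y)^*\alpha(z)$, and *anti-affine* if $\alpha(xy^{-1}z)=\alpha(z)\alpha(y)^*\alpha(x)$. For group-valued maps, read $*$ as inversion. A map is *mixed piecewise affine* if its domain is a finite union of sets $E\setminus(E_1\cup\dots\cup E_m)$, with $E,E_i$ open cosets, on each of which it agrees with an affine or anti-affine map defined on $E$.

### Previous results

- For abelian groups, Cohen [Co] described all homomorphisms $A(G)\to B(H)$, extending Beurling and Helson [BH].
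- Ilie and Spronk [IS] (see also Daws [Da]) described the completely bounded ones for amenable $G$. Pham [Ph] described the contractive ones for all $G$.
- Walter [Wa] showed that $A(G)$ and $B(G)$, up to *isometric* isomorphism, determine $G$. Kuznetsova and Roydor [KR] extended this to isomorphisms of small distortion.
- Stokke [St, Theorems 4.15 and 4.18] showed that a symbol with values in a finite chain of subgroups of $\Delta(A)$, subject to a commutation condition, gives a completely positive or completely contractive homomorphism exactly when it is a "fusion map". He classified the completely positive, completely contractive and completely bounded homomorphisms on $B(G)$ for Euclidean and $p$-adic motion groups [St, Theorem 3.7, Corollary 4.21].
- Spronk, Stokke and Thamizhazhagan [SST] obtained these three classifications for generalized spine algebras, whose spectra are semilattices of groups. Their completely bounded case assumes that $G$ is amenable.

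Spronk conjectured that all homomorphisms $A(G)\to B(H)$ come from mixed piecewise affine maps ([Sp, Conjecture 4.8]; see [St, Remark 2.15]). The case of interest is amenable $G$, since free subgroups already give exotic examples [IS].

### New results

Say that $A$ has *finite type* if $S$ consists of partial isometries and contains only finitely many projections. Say that $A$ has *locally finite type* if it is the closure of a directed union of closed translation-invariant subalgebras of finite type.

Every $A(G)$ has finite type. So does every algebra in [St, Theorem 3.7, Corollary 4.21], including $B(G)$ for the motion groups.

Every generalized spine algebra has locally finite type. Indeed, it is the closed span of copies of Fourier algebras $A(G_\tau)$ indexed by a semilattice. Each character restricts on each $A(G_\tau)$ to zero or a unitary, so each finite subsemilattice gives a subalgebra of finite type.

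**Theorem A.** *Let $A$ have locally finite type, and let $\alpha:H\to S$ be weak\*-continuous.*

1. *If $j_\alpha$ maps $A$ into $B(H)$, then $\alpha$ is affine or anti-affine on each coset of $H_0$.*
2. *If $[H:H_0]<\infty$, the converse holds, and $\|j_\alpha\|\le[H:H_0]$.*

No amenability, complete boundedness or restriction on the norm is assumed. In particular, Theorem A describes *all* homomorphisms $B(G)\to B(H)$ for the motion groups when $H$ has finitely many components.

**Corollary.** *Let $G$ be any locally compact group, and let $A\supseteq A(G)$.*

1. *If $H$ is connected, every homomorphism $\varphi:A\to B(H)$ that does not vanish on $A(G)$ has the form $\varphi(u)(h)=u(g\beta(h))$. Here $g\in G$, and $\beta:H\to G$ is a continuous homomorphism or anti-homomorphism.*
2. *If $H$ is connected, and $A(G)\cong A(H)$ or $B(G)\cong B(H)$ as complex algebras, then $G\cong H$ as topological groups.*
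3. *For every $H$ and every homomorphism $j_\alpha:A\to B(H)$, the set $\alpha^{-1}(G)$ is open and closed. If $G$ is amenable and $A$ is unital, then $j_\alpha$ has a Lebesgue decomposition in the sense of [St].*

Part 2 removes the isometry hypothesis from Walter's theorem for connected groups. Part 3 answers, for amenable $G$, the questions following Proposition 1.12 and Corollary 1.14 of [St].

The next theorem holds for all $G$, $H$ and $A$.

**Theorem B.** *Let $\alpha:H\to S$ be weak\*-continuous, with every $\alpha(h)$ a partial isometry.*

1. *$j_\alpha$ is a completely contractive homomorphism into $B(H)$ if and only if it is a $2$-contractive one, if and only if*
$$\alpha(x)\alpha(y)^*\alpha(z)=\alpha(x)\alpha(x)^*\,\alpha(xy^{-1}z)\,\alpha(z)^*\alpha(z)\qquad(x,y,z\in H).\tag{T}$$
2. *$j_\alpha$ is a completely positive homomorphism into $B(H)$ if and only if it is a $2$-positive one, if and only if*
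$$\alpha(t^{-1})=\alpha(t)^*,\qquad \alpha(s)\alpha(t)=\alpha(st)\alpha(t)^*\alpha(t)\qquad(s,t\in H).\tag{P}$$

This removes the finiteness, chain and commutation hypotheses from Stokke's fusion theorems. It also allows values outside every subgroup of $\Delta(A)$, which do not occur in the setting of [SST].

Condition (P) says that $\alpha$ is a partial representation in Exel's sense on $\alpha(e)\mathcal H$. The link between partial representations and unitary dilations is known [Ex], so the main new content of Theorem B is (T).

**Theorem C.** *Let $G$ be a discrete group containing $\Sigma=\bigoplus_{n\ge1}S_3$, for example $\Sigma$ itself or the finitely generated solvable group $S_3\wr\mathbb Z$. There is an involutive permutation $\alpha$ of $G$ that is not mixed piecewise affine, such that $u\mapsto u\circ\alpha$ is an automorphism of norm at most $5$ of every $A\supseteq A(G)$. Spronk's conjecture also fails for the compact group $G=\prod_{n\ge1}S_3$, with $H=\Sigma$.*

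Thus "completely" cannot be deleted from [St, Theorem 3.7] for general $H$, even if anti-affine pieces are allowed: take $A$ as in [St, Example 3.5(a)]. We do not determine all bounded homomorphisms for the motion groups when $H$ has infinitely many components.

### Standard facts

We use the following facts from [Ey].

- Translation, inversion and complex conjugation are isometric on $B(H)$. Composition with a continuous homomorphism is contractive.
- On a discrete group, closed balls of the Fourier–Stieltjes algebra are closed under pointwise limits.
- A continuous function in $B(H_d)$, where $H_d$ is $H$ made discrete, lies in $B(H)$ with the same norm.

Throughout, $\mathcal U$ is a free ultrafilter on $\mathbb N$.

## 2. Proof of Theorem B

Write $e_h=\alpha(h)^*\alpha(h)$ and $w=xy^{-1}z$. Multiplying on the left by $\alpha(x)^*$ in one direction, and by $\alpha(x)$ in the other, shows that (T) is equivalent to $\alpha(x)^*\alpha(w)e_z=e_x\alpha(y)^*\alpha(z)$. Equivalently,
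$$\langle\alpha(w)\xi',\alpha(x)\xi\rangle=\langle\alpha(z)\xi',\alpha(y)\xi\rangle\qquad(\xi\in e_x\mathcal H,\ \xi'\in e_z\mathcal H).\tag{1}$$

**$2$-contractivity implies (T).** The matrix
$$\begin{pmatrix}x\cos t&w\sin t\\-y\sin t&z\cos t\end{pmatrix}
=\begin{pmatrix}x&0\\0&y\end{pmatrix}\begin{pmatrix}\cos t&\sin t\\-\sin t&\cos t\end{pmatrix}\begin{pmatrix}e&0\\0&y^{-1}z\end{pmatrix}$$
is unitary over $W^*(H)=B(H)^*$. Hence, for $\xi,\xi'$ as in (1),
$$\|\cos t\,\alpha(x)\xi+\sin t\,\alpha(w)\xi'\|^2+\|\cos t\,\alpha(z)\xi'-\sin t\,\alpha(y)\xi\|^2\le\|\xi\|^2+\|\xi'\|^2.$$
Equality holds at $t=0$, so the derivative vanishes there. This gives the real part of (1). Replacing $\xi'$ by $i\xi'$ gives the imaginary part.

**(T) implies complete contractivity.** Put $k(s,t)=\alpha(s^{-1}t)$, and let $\mathcal E_{s,t}$ be its initial space. In the algebraic direct sum of these spaces, write $[s,t,\xi]$ for the copy of $\xi\in\mathcal E_{s,t}$. Define a sesquilinear form by
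$$\big([s',t',\xi'],[s,t,\xi]\big)=\langle k(s,t')\xi',k(s,t)\xi\rangle .$$
Identity (1), with $x=s^{-1}t$, $y=s'^{-1}t$ and $z=s'^{-1}t'$, says that this form is Hermitian.

To see that it is positive, fix a finite $F\subseteq H$. Define $P,R:\bigoplus_{s,t\in F}\mathcal E_{s,t}\to\ell^2(F)\otimes\mathcal H$ by
$$P[s,t,\xi]=\delta_s\otimes k(s,t)\xi,\qquad R[s,t,\xi]=\delta_t\otimes\xi .$$
Then $PR^*$ is the matrix $[k(s,t)]_{s,t\in F}$. So on this Hilbert direct sum the form is represented by $(P^*P)(R^*R)$. This product of positive operators is self-adjoint. Its factors therefore commute, and it is positive.

Let $\mathcal K$ be the resulting Hilbert space. The formula $U(h)[s,t,\xi]=[hs,ht,\xi]$ defines a unitary representation on $\mathcal K$. It is continuous, because its coefficients on generators are $\langle\alpha(s^{-1}ht')\xi',k(s,t)\xi\rangle$.

By the definition of the form, the rules
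$$V\alpha(t)\xi=[e,t,\xi]\quad(\xi\in\mathcal E_{e,t}),\qquad W\xi'=[s,e,\xi']\quad(\xi'\in\mathcal E_{s,e})$$
preserve inner products. They define isometries on the closed span of the final spaces of the $\alpha(h)$, and on the closed span of their initial spaces, respectively. Extend both by zero. Since
$$\big(U(h)W\xi',V\alpha(t)\xi\big)=\langle\alpha(h)\xi',\alpha(t)\xi\rangle,$$
we have $\alpha(h)=V^*U(h)W$. Thus $j_\alpha$ maps into $B(H)$ and is completely contractive. This proves part 1.

**$2$-positivity implies (P).** A $2$-positive map $j_\alpha^*$ is $2$-contractive, because $\|j_\alpha^*(1)\|\le1$. So (T) holds. The positive partial isometry $p=\alpha(e)$ is a projection. Positivity also gives $\alpha(t^{-1})=\alpha(t)^*$ and $\alpha(t)=p\alpha(t)p$. Now (T) at $(e,s^{-1},t)$ gives (P).

**(P) implies complete positivity.** For finite $F\subseteq H$, the matrix $M=[\alpha(s^{-1}t)]_{s,t\in F}$ is self-adjoint. By (P), $M^2=MD$, where $D\ge0$ is diagonal with entries $\sum_{r\in F}e_{r^{-1}t}$. Hence $M^3=MDM\ge0$, and so $M\ge0$. Naimark's dilation theorem gives $\alpha=V^*U(\cdot)V$ for a continuous unitary representation $U$. Thus $j_\alpha$ is completely positive. ∎

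**Recovering fusion maps.** Suppose $\alpha$ takes values in a $*$-semigroup of partial isometries whose projections are central. For each such projection $p$, put $E_p=\{h:e_h\ge p\}$. Then (T) reads $\alpha(x)\alpha(y)^*\alpha(z)=e_xe_z\alpha(w)$. It is equivalent to the statement that *each nonempty $E_p$ is a coset on which $p\alpha$ is affine*.

For necessity, multiply by $p$. For sufficiency, apply the statement to $e_xe_ye_z$ and to $e_xe_we_z$, using $y=zw^{-1}x$. This shows that these two projections are equal and gives (T). For a finite chain of projections, this is Stokke's description.

**An example beyond fusion maps.** Let $E=\mathbb R^2\rtimes SO(2)$ and $G=(E\times E)\rtimes\langle\sigma\rangle$, where the involution $\sigma$ exchanges the factors. Translations tending to infinity in the first factor converge weak\* to the projection $p\in W^*(G)$ onto their fixed vectors. So $p\in\Delta(B(G))$.

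The projection $q=\sigma p\sigma\ne p$ commutes with $p$. The element $v=\sigma p$ satisfies $v^*v=p$ and $vv^*=q$, so it lies in no subgroup of the spectrum [St, Proposition 2.4]. Its powers $v^n=\sigma^npq$, $n\ge2$, are partial isometries. By Sz.-Nagy's dilation theorem, $\alpha(n)=v^n$ and $\alpha(-n)=v^{*n}$ for $n\ge0$ define a completely positive homomorphism $B(G)\to B(\mathbb Z)$.

## 3. A nonabelian Beurling–Helson theorem

Call an operator-valued function $F$ on $H$ *$C$-bounded* if all its coefficients lie in $B(H)$ and
$$\|\langle F(\cdot)\xi,\eta\rangle\|_{B(H)}\le C\|\xi\|\|\eta\|.$$
Let $\rho$ be an injective continuous unitary representation of a locally compact group $L$. Call a continuous map $\alpha:H\to L$ *tame* if there is a $C$ such that $\rho^{\otimes m}\circ\alpha$ is $C$-bounded for all $m\ge1$. Tameness is preserved by translations in $H$ and $L$, and by precomposition with continuous homomorphisms.

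**Theorem 3.1.** *If $H$ is connected, every tame map $\alpha:H\to L$ with $\alpha(e)=e$ is a homomorphism or an anti-homomorphism.*

The proof has two main steps. The noncommutative Grothendieck inequality restricts the derivative of a differentiable tame map. A rescaling argument shows that tame curves in Lie groups are differentiable.

### 3.1. Two estimates

We extend functions on $H$ linearly to $\mathbb C[H]$.

**Lemma 3.2.** *Let $F$ be $C$-bounded and let $\xi$ be a unit vector. There are continuous positive definite functions $\phi,\psi$ with $\phi(e)=\psi(e)=1$ such that*
$$\|F(x)\xi\|^2\le C^2\big(\phi(x^*x)+\psi(xx^*)\big)\qquad(x\in\mathbb C[H]).\tag{2}$$
*In particular,*
$$\|F(s)\xi-F(t)\xi\|^2\le2C^2\big(2-\operatorname{Re}\phi(s^{-1}t)-\operatorname{Re}\psi(st^{-1})\big),\tag{3}$$
*and both $F$ and $F(\cdot)^*$ are strongly continuous.*

*Proof.* The weak integral $f\mapsto\int f(h)F(h)\xi\,dh$ extends to a map $T$ of norm at most $C$ from $C^*(H)$ to Hilbert space. The little Grothendieck inequality of Pisier and Haagerup ([Pi], [Ha, Theorem A.1]) provides, for any bounded map $T$ from a C\*-algebra to a Hilbert space, states $\phi,\psi$ with
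$$\|Tf\|^2\le\|T\|^2\big(\phi(f^*f)+\psi(ff^*)\big).$$
Take $f=x*f_i$, where the $f_i$ are probability densities with supports shrinking to $e$. Then $Tf\to F(x)\xi$ weakly, while $\phi(f^*f)\to\phi(x^*x)$ and $\psi(ff^*)\to\psi(xx^*)$. This proves (2). Taking $x=s-t$ gives (3). Finally, $F(\cdot)^*$ is also $C$-bounded. ∎

In Lemmas 3.3, 3.4 and 3.6, $L$ is a Lie group with Lie algebra $\mathfrak l$.

**Lemma 3.3.** *There is a spanning set $\Theta\subseteq\mathfrak l^*$, closed under addition, with the following property. For each $\theta\in\Theta$ there are a constant $c_\theta$, tensor powers $\rho_N$ of $\rho$, and unit vectors $\xi_N$ such that*
$$\|\rho_N(\exp X)\xi_N-e^{iN\theta(X)}\xi_N\|^2\le c_\theta N|X|^2\qquad(X\in\mathfrak l,\ N\ge1).\tag{4}$$

*Proof.* Let $\Theta$ consist of the real functionals $\theta(X)=-i\langle d\rho^{\otimes m}(X)\xi,\xi\rangle$, where $m\ge1$ and $\xi$ is a smooth unit vector. Tensoring vectors adds these functionals. If they all vanish at $X$, polarization gives $d\rho(X)=0$, so $X=0$ by injectivity. Hence $\Theta$ spans.

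Given $\theta$, $m$ and $\xi$, put $\rho_N=\rho^{\otimes mN}$ and $\xi_N=\xi^{\otimes N}$. The number $\zeta=e^{-i\theta(X)}\langle\rho^{\otimes m}(\exp X)\xi,\xi\rangle$ satisfies $|\zeta|\le1$ and $|1-\zeta|=O(|X|^2)$. The left side of (4) equals $2\operatorname{Re}(1-\zeta^N)\le2N|1-\zeta|$. ∎

### 3.2. The derivative of a tame map

Suppose $H$ is a Lie group with Lie algebra $\mathfrak h$, and $\alpha$ is $C^1$. Let $D_h:\mathfrak h\to\mathfrak l$ be the differential at $e$ of $k\mapsto\alpha(h)^{-1}\alpha(hk)$.

**Lemma 3.4.** *Let $\alpha$ be tame and $C^1$, and let $\theta\in\Theta$. There is a countable set $Q\subseteq\mathfrak h^*$ such that, for every $h\in H$,*
$$\theta\circ D_h\in Q\quad\text{or}\quad\theta\circ D_h\circ\operatorname{Ad}(h^{-1})\in Q .$$

*Proof.* Let $\Gamma$ be the set of sequences $\gamma=(\gamma_N)$ in $H$ such that $\gamma_N\to e$ and $\ell(\gamma)=\lim N\log\gamma_N$ exists. By the Baker–Campbell–Hausdorff formula, $\Gamma$ is a group and $\ell:\Gamma\to(\mathfrak h,+)$ is a surjective homomorphism. Give $\Gamma$ the discrete topology.

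The characters $\chi_\omega=e^{i\omega\circ\ell}$, $\omega\in\mathfrak h^*$, are distinct. Termwise conjugation by $h$ is an automorphism $\kappa_h$ of $\Gamma$, and $\ell\circ\kappa_h=\operatorname{Ad}(h)\circ\ell$.

Apply Lemma 3.2 to $\rho_N\circ\alpha$ and $\xi_N$, obtaining $\phi_N,\psi_N$. Then
$$\phi(\gamma)=\lim_{\mathcal U}\phi_N(\gamma_N),\qquad\psi(\gamma)=\lim_{\mathcal U}\psi_N(\gamma_N)$$
are normalized positive definite functions on $\Gamma$. Regard them as normal states on $W^*(\Gamma)=C^*(\Gamma)^{**}$.

Fix $h$ and put $\omega=\theta\circ D_h$. For $\gamma\in\Gamma$ and large $N$, we have $\alpha(h\gamma_N)=\alpha(h)\exp X_N$ with $NX_N\to D_h\ell(\gamma)$. By (4),
$$\|\rho_N(\alpha(h\gamma_N))\xi_N-\chi_\omega(\gamma)\rho_N(\alpha(h))\xi_N\|\to0 .$$
Given $x=\sum_jc_j\gamma^{(j)}\in\mathbb C[\Gamma]$, apply (2) to $\sum_jc_jh\gamma^{(j)}_N$ and pass to the limit. This gives
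$$|\chi_\omega(x)|^2\le C^2\big(\phi(x^*x)+\psi(\kappa_h(xx^*))\big).$$
By Kaplansky's density theorem, in its strong\* form, this holds for all $x\in W^*(\Gamma)$.

Let $z_\omega$ be the central projection supporting the character $\chi_\omega$. These projections are mutually orthogonal, and $\kappa_h(z_\omega)=z_{\omega\circ\operatorname{Ad}(h^{-1})}$. Taking $x=z_\omega$ gives
$$1\le C^2\big(\phi(z_\omega)+\psi(z_{\omega\circ\operatorname{Ad}(h^{-1})})\big).$$
The set $Q=\{\omega:(\phi+\psi)(z_\omega)>0\}$ is countable and does not depend on $h$. ∎

### 3.3. Tame curves are differentiable

We use two classical theorems.

- **Cohen** ([Co], [Ru, Theorem 4.1.3]). Let $\Lambda$ be a discrete abelian group, and let $g:\Lambda\to\mathbb R$ satisfy $A(\mathbb R)\circ g\subseteq B(\Lambda)$. Then $\Lambda$ is a finite union of sets $Y=E\setminus\bigcup_{i=1}^mE_i$, with $E$ a coset and the $E_i$ subcosets of infinite index, such that $g|_Y$ extends to an affine map on $E$.
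- **Beurling–Helson** [BH]. If $g:\mathbb R\to\mathbb R$ is continuous and $\sup_{n\in\mathbb Z}\|e^{ing}\|_{B(\mathbb R)}<\infty$, then $g$ is affine.

**Lemma 3.5.** *Let $g_n:[-R_n,R_n]\to\mathbb R$ be continuous, with $R_n\to\infty$. Assume that $\limsup_n\sup_{|x|\le R}|g_n(x)|<\infty$ for every $R$. Assume also that there is a $C$ such that, for every $\tau>0$, there are $v_n\in B(\mathbb R)$ with $\|v_n\|\le C$ and $v_n-e^{i\tau g_n}\to0$ locally uniformly. Then $g(x)=\lim_{\mathcal U}g_n(x)$ is affine.*

*Proof.* Let $\Lambda$ be the discrete group of bounded real sequences, and put $\tilde g((x_n))=\lim_{\mathcal U}g_n(x_n)$.

For $\tau>0$, the function $e^{i\tau\tilde g}$ is the pointwise limit along $\mathcal U$ of the functions $(x_k)_k\mapsto v_n(x_n)$. So $\|e^{i\tau\tilde g}\|_{B(\Lambda)}\le C$. Conjugation gives the same bound for $\tau<0$. Integrating against functions in $L^1(\mathbb R)$, and testing on $\mathbb C[\Lambda]$, gives $A(\mathbb R)\circ\tilde g\subseteq B(\Lambda)$.

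Fix $x\in\mathbb R$. The function $\tilde g$ is bounded on the coset $\Lambda_x=\{(x_n):\lim_{\mathcal U}x_n=x\}$. Apply Cohen's theorem on this coset, and let $\gamma:E\to\mathbb R$ be the affine map belonging to a piece $Y$.

A group is not a finite union of cosets of infinite index [Ne]. So every $d\in E-E$ is a difference of two elements of $Y$. Hence the linear part of $\gamma$ is bounded, and therefore zero. Thus $\tilde g(\Lambda_x)$ is finite.

On the other hand, suppose $(x_n),(y_n)\in\Lambda_x$ and $\tilde g((x_n))<c<\tilde g((y_n))$. For $\mathcal U$-almost every $n$, there is $z_n$ between $x_n$ and $y_n$ with $g_n(z_n)=c$. So $\tilde g(\Lambda_x)$ is an interval. It follows that $\tilde g=g(x)$ on $\Lambda_x$.

This implies that $g$ is continuous. Otherwise take $t_k\to x$ with $|g(t_k)-g(x)|>\varepsilon>0$. Let $k(n)$ be the largest $k\le n$ with $|g_n(t_k)-g(x)|>\varepsilon$, or $1$ if there is none. Then $k(n)\to\infty$ along $\mathcal U$. So $(t_{k(n)})$ is a point of $\Lambda_x$ at which $\tilde g\ne g(x)$, a contradiction.

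Restricting to constant sequences now gives $\|e^{i\tau g}\|_{B(\mathbb R)}\le C$ for $\tau\ne0$. The Beurling–Helson theorem finishes the proof. ∎

**Lemma 3.6.** *Every tame map $\alpha:\mathbb R\to L$ has the form $\alpha(t)=\alpha(0)\exp(tX)$.*

*Proof.* We may assume $\mathfrak l\ne0$. Choose a basis $\theta_1,\dots,\theta_d\in\Theta$ of $\mathfrak l^*$, and use the norm $|X|=\max_j|\theta_j(X)|$.

*Step 1: uniform continuity.* Let $O$ be a relatively compact open neighbourhood of $e$ in $L$. Since $\rho$ is injective and $\partial O$ is compact, there are finitely many unit vectors $\eta_j$ and an $\varepsilon>0$ such that $\max_j\|\rho(l)\eta_j-\eta_j\|\ge\varepsilon$ for $l\in\partial O$. By (3), there is $\delta>0$ such that the path $t\mapsto\alpha(s)^{-1}\alpha(s+t)$, $|t|\le\delta$, avoids $\partial O$ for every $s$. So this path stays in $O$.

For small $|t|$ and $r$ we may therefore define
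$$f_s(t)=\log\big(\alpha(s)^{-1}\alpha(s+t)\big),$$
$$a(r)=\sup_{s,\ |t|\le r}|f_s(t)|,\qquad b(r)=\sup_{s,\ |t|\le r}|f_s(t)+f_s(-t)| .$$
We have $b(r)\le2a(r)\to0$ as $r\to0$. The Baker–Campbell–Hausdorff formula gives a constant $K$ such that, for all $s$ and small $t,t'$,
$$|f_s(t+t')-f_s(t)-f_{s+t}(t')|\le K|f_s(t)|\,|f_{s+t}(t')|.\tag{5}$$
By induction, for each positive integer $R$ and all sufficiently small $r$,
$$a(Rr)\le2R\,a(r).\tag{6}$$

*Step 2: $b(r)=O(a(r)^2)$ as $r\to0$.* Suppose instead that $b(r_n')>n\,a(r_n')^2$ for some $r_n'\to0$. Choose $s_n$ and $0<r_n\le r_n'$ with
$$b_n:=|f_{s_n}(r_n)+f_{s_n}(-r_n)|\ge b(r_n')/2 .$$
Put $a_n=a(r_n)$. Then $b(r_n)\le2b_n$, $b_n\to0$ and $a_n^2/b_n\to0$. After passing to a subsequence, a single basis functional $\theta$ attains, up to sign, the norm defining $b_n$ for all $n$. Set
$$g_n(x)=b_n^{-1}\,\theta\big(f_{s_n}(r_nx)-xf_{s_n}(r_n)\big).$$
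Then $g_n(0)=g_n(1)=0$ and $|g_n(-1)|=1$.

By (5) and (6), for $|x|\le R$, $|y|\le1$ and $n$ large in terms of $R$,
$$|g_n(x+y)-2g_n(x)+g_n(x-y)|\le\frac{b(r_n)+4KRa_n^2}{b_n}\le3.\tag{7}$$
Suppose $|g_n|$ attains its maximum $m$ over $[0,1]$ at $x$. Taking $y=\min(x,1-x)$ in (7) gives $2m\le m+3$, so $m\le 3$. Applying (7) at successive integers $x$ then bounds $g_n$ on each $[-R,R]$, uniformly for large $n$.

Fix $\tau>0$ and put $N=N(n)=\lceil\tau/b_n\rceil$. Then $Nb_n\to\tau$ and $Na_n^2\to0$. By tameness, the function
$$v_n(x)=e^{-iNx\,\theta(f_{s_n}(r_n))}\big\langle\rho_N\big(\alpha(s_n)^{-1}\alpha(s_n+r_nx)\big)\xi_N,\xi_N\big\rangle$$
has norm at most $C$ in $B(\mathbb R)$. By (4) and (6),
$$\sup_{|x|\le R}|v_n(x)-e^{iNb_ng_n(x)}|^2\le4c_\theta R^2Na_n^2\to0 .$$
So $v_n-e^{i\tau g_n}\to0$ locally uniformly. By Lemma 3.5, $g=\lim_{\mathcal U}g_n$ is affine. This contradicts $g(0)=g(1)=0$ and $|g(-1)|=1$.

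*Step 3: differentiability.* Since $f_{s+t}(-t)=-f_s(t)$, we have $|f_{s+t}(t)-f_s(t)|\le b(|t|)$. Step 2 and (5) give
$$|f_s(2t)-2f_s(t)|\le K'a(|t|)^2\tag{8}$$
for small $t$. Thus $2a(r)\le a(2r)+K'a(r)^2$, and so $a(r)\le\frac47a(2r)$ for small $r$. Hence $a(2^{-n})=O((4/7)^n)$.

By (8), consecutive terms of the sequence $2^nf_s(2^{-n})$ differ by $O((32/49)^n)$, uniformly in $s$. So this sequence converges uniformly to a continuous function $s\mapsto X_s\in\mathfrak l$.

Regard $X_s$ as a left-invariant vector field. For every smooth function $v$ on $L$,
$$2^n\big(v(\alpha(s+2^{-n}))-v(\alpha(s))\big)\to(X_sv)(\alpha(s))$$
locally uniformly. Thus $v\circ\alpha$ has a continuous distributional derivative. So $\alpha$ is $C^1$, with left logarithmic derivative $X_s$.

By Lemma 3.4, each continuous function $s\mapsto\theta_j(X_s)$ has countable range, so it is constant. Hence $X_s$ is constant. ∎

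### 3.4. Proof of Theorem 3.1

**Both groups Lie.** Apply Lemma 3.6 to $t\mapsto\alpha(h\exp tX)$. It gives
$$\alpha(h\exp tX)=\alpha(h)\exp(tD_h(X))\tag{9}$$
for some $D_h(X)\in\mathfrak l$.

For fixed $X$, this one-parameter subgroup depends continuously on $h$, locally uniformly in $t$. So $D_h(X)$ is continuous in $h$. Thus $\alpha$ has continuous derivatives along all left-invariant vector fields, and is $C^1$. Consequently $D_h$ is the linear map of Lemma 3.4. Now (9) shows that $\alpha$ is real analytic, and hence so is $h\mapsto D_h$.

Define subspaces of $\mathfrak l^*$ by
$$V_1=\{\theta:\theta\circ D_h\text{ is independent of }h\},$$
$$V_2=\{\theta:\theta\circ D_h\circ\operatorname{Ad}(h^{-1})\text{ is independent of }h\}.$$
For $\theta\in\Theta$, Lemma 3.4 covers $H$ by countably many level sets of these two analytic functions. By Baire's theorem, one level set has interior. As $H$ is connected, it is all of $H$. Therefore $\Theta\subseteq V_1\cup V_2$.

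If $\theta\in\Theta\setminus V_1$ and $\theta'\in\Theta\setminus V_2$, then $\theta+\theta'\in\Theta$ lies in neither subspace, which is impossible. Since $\Theta$ spans, one of the two subspaces is $\mathfrak l^*$.

- If $V_1=\mathfrak l^*$, then $D_h=D_e$, and (9) gives $\alpha(h\exp X)=\alpha(h)\alpha(\exp X)$.
- If $V_2=\mathfrak l^*$, then $D_h\circ\operatorname{Ad}(h^{-1})=D_e$, and (9) gives $\alpha((\exp X)h)=\alpha(h)\alpha(\exp X)$.

Exponentials generate $H$, so $\alpha$ is a homomorphism or an anti-homomorphism.

The two remaining reductions use the following observation.

> **(D)** Suppose each member of a directed family satisfies one of two identities, and both identities pass from larger members to smaller ones. Then one of them holds for all members.

**$H$ connected, $L$ Lie.** The group $H$ has a directed family of subgroups with dense union, each a continuous homomorphic image of a connected Lie group. This follows from three standard facts.

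- By Iwasawa's splitting theorem [Iw, MZ], there is a continuous homomorphism $H'\times K\to H$ with dense range, where $H'$ is a connected Lie group and $K$ is compact and connected.
- The group $K$ is a quotient of $Z\times\prod_iK_i$, where $Z$ is compact, connected and abelian, and the $K_i$ are compact connected Lie groups [HM, Theorem 9.24].
- The one-parameter subgroups of $Z$ have dense union [HR, Theorem 25.20].

Take the images of the products of $H'$, finitely many $K_i$, and finitely many one-parameter subgroups of $Z$. On each image, $\alpha$ is a homomorphism or an anti-homomorphism by the Lie case. Now use (D), density and continuity.

**The general case.** Since $\alpha(H)$ is connected, we may assume that $L$ is connected. By the Gleason–Yamabe theorem [MZ], the compact normal subgroups $N$ with $L/N$ Lie form a filter basis converging to $e$.

The spaces of $N$-fixed vectors of $\rho$ are $L$-invariant and form a directed family with dense union. Let $K_N\supseteq N$ be the kernel of $\rho$ on the $N$-fixed vectors. The $K_N$ decrease with $N$ and have trivial intersection.

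Each $L/K_N$ is a Lie group, and the induced map $H\to L/K_N$ is tame for this subrepresentation. So it is a homomorphism or an anti-homomorphism. Apply (D) once more. ∎

## 4. Proofs of Theorem A and the Corollary

Let $\varphi=j_\alpha:A\to B(H)$ be a homomorphism, and put $C=\|\varphi\|$. We first show that
$$h\mapsto\alpha(h)^{\otimes m}\ \text{ is $C$-bounded for every }m\ge1.\tag{10}$$
For algebraic tensors $\xi,\eta$, the function $u=\langle\pi^{\otimes m}(\cdot)\xi,\eta\rangle$ is a finite sum of products of elements of $A$. Its norm is at most $\|\xi\|\|\eta\|$. Multiplicativity of $\alpha(h)$ gives $\varphi(u)(h)=\langle\alpha(h)^{\otimes m}\xi,\eta\rangle$. Now (10) follows by density.

**Theorem A(1).** Suppose first that $A$ has finite type, and fix a coset $h_0H_0$. By (10) and Lemma 3.2, the projections $\alpha(h)^*\alpha(h)$ and $\alpha(h)\alpha(h)^*$ depend strongly continuously on $h$. They range over a finite set, so they have constant values $p$ and $q$ on $h_0H_0$.

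If $p=0$, then $\alpha$ vanishes on the coset and is affine there. Otherwise put
$$L=\{x\in S:x^*x=xx^*=p\}.$$
This is a group of unitaries on $p\mathcal H$, and its weak and strong operator topologies agree. It is obtained from the compact set $pSp$ by removing the closed sets $\{x:x=xr\}$ and $\{x:x=rx\}$, for the finitely many projections $r<p$ in $S$. Hence $L$ is a locally compact group.

The map $\beta(h)=\alpha(h_0)^*\alpha(h_0h)$ sends $H_0$ continuously into $L$, and $\beta(e)=p$. By (10), it is tame for the identity representation of $L$. By Theorem 3.1, it is a homomorphism or an anti-homomorphism. Since $\alpha(h_0h)=\alpha(h_0)\beta(h)$, the map $\alpha$ is affine or anti-affine on $h_0H_0$.

In general, write $A=\overline{\bigcup A_i}$ for a directed family of finite-type subalgebras. The restriction maps $A^*\to A_i^*$ are $*$-homomorphisms that together separate points. Apply the finite-type case to each $\varphi|_{A_i}$, and then use (D).

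**Theorem A(2).** The cosets of $H_0$ are now open. Let $\alpha_E$ equal $\alpha$ on one such coset $E$, and zero elsewhere.

If $\alpha|_E$ is affine, then $\alpha_E$ satisfies (T). Indeed, both sides equal $\alpha(xy^{-1}z)$ when $x,y,z\in E$, and both vanish otherwise. So $j_{\alpha_E}$ is a contraction into $B(H)$ by Theorem B.

If $\alpha|_E$ is anti-affine, apply the same argument to $h\mapsto\alpha_E(h^{-1})$, and use that inversion is isometric on $B(H)$. Finally, $j_\alpha=\sum_Ej_{\alpha_E}$. ∎

**Proof of the Corollary.**

(1) Apply Theorem A to $\varphi|_{A(G)}$. An affine or anti-affine map that vanishes at one point vanishes everywhere. So the symbol of this restriction maps into $G$, and has the form $g\beta(\cdot)$. A character of $A$ that agrees with a point evaluation on the ideal $A(G)$ is that point evaluation.

(2) An isomorphism $A(G)\to A(H)$ induces a homeomorphism $H\to G$ of spectra. It has the form $g\beta(\cdot)$ by (1).

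Suppose instead that $B(G)\cong B(H)$. Then $B(G)$ has no nontrivial idempotents, so $G$ has no proper open subgroup and is connected. Applying (1) to the isomorphism and its inverse again shows that $g\beta(\cdot)$ is a homeomorphism.

In both cases, $\beta$ or $h\mapsto\beta(h^{-1})$ is an isomorphism of topological groups.

(3) The symbol $F$ of $\varphi|_{A(G)}$ is unitary on $\alpha^{-1}(G)$ and zero elsewhere. For a unit vector $\xi$, the indicator function of $\alpha^{-1}(G)$ is therefore $\|F(\cdot)\xi\|$. This is continuous by Lemma 3.2. For amenable $G$ and unital $A$, closedness of $\alpha^{-1}(G)$ is equivalent to the existence of the Lebesgue decomposition [St, Corollary 1.14(ii)]. ∎

## 5. Proof of Theorem C

The construction is modelled on the Jordan–Wigner transformation. Let $x,y$ be distinct transpositions in $S_3$, and let $x'=yxy$ be the third. Write $x_n,y_n,x_n'$ for their copies in the $n$th summand of $\Sigma$. The elements
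$$t_n=y_1\cdots y_{n-1}x_n,\qquad t_n'=y_1\cdots y_{n-1}x_n'\qquad(n\ge1)$$
are distinct involutions. Let $\alpha$ exchange $t_n$ and $t_n'$ for each $n$, and fix all other elements of $G$.

**Boundedness.** In $C^*(G)$, put
$$d_n=t_n-t_n'=y_1\cdots y_{n-1}(x_n-x_n').$$
These elements are self-adjoint and have norm at most $2$. Since $y_n$ anticommutes with $x_n-x_n'$, we have $d_nd_m=-d_md_n$ for $n\ne m$. For a finite sum $X=\sum c_nd_n$, it follows that
$$\|X\|^2\le\|X^*X+XX^*\|=2\Big\|\sum|c_n|^2d_n^2\Big\|\le8\sum|c_n|^2 .$$
By duality, every $u\in B(G)$ satisfies
$$\sum_n|u(t_n)-u(t_n')|^2\le8\|u\|^2 .$$
Thus $\|u\circ\alpha-u\|_{\ell^2(G)}\le4\|u\|$. The inclusion $\ell^2(G)\subseteq A(G)$ is contractive. So composition with $\alpha$ maps every $A\supseteq A(G)$ into itself, with norm at most $5$. It is multiplicative and is its own inverse.

**The map $\alpha$ is not mixed piecewise affine.** Suppose it is. Then some piece $Y=E\setminus(E_1\cup\dots\cup E_m)$ contains $t_n$ for all $n$ in an infinite set $I$. On $Y$, the map $\alpha$ agrees with an affine or anti-affine map $\gamma$ defined on $E$.

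For $i<j<k$ in $I$, let $w=t_it_j^{-1}t_k\in E$. The $j$th coordinate of $w$ is the $3$-cycle $xy$. So $w$ is none of the $t_n,t_n'$, and $\alpha(w)=w$.

On the other hand, $\gamma(w)$ is $t_i't_j't_k'$ or $t_k't_j't_i'$. Its $k$th coordinate is $x'$, while that of $w$ is $x$. Hence $w\notin Y$, and so $w\in E_1\cup\dots\cup E_m$.

By Ramsey's theorem, there are $n_1<\dots<n_5$ in $I$ such that all these triple products lie in a single coset $E_l=gK$. Write $s_i=t_{n_i}$. Then
$$s_4^{-1}s_5=(s_1s_2^{-1}s_4)^{-1}(s_1s_2^{-1}s_5)\in K.$$
Since $s_3s_4^{-1}s_5\in gK$, we get $s_3\in E_l$. This contradicts $s_3\in Y$.

**The compact case.** Compose the restriction map $A(\prod_nS_3)\to B(\Sigma)$ with the automorphism of $B(\Sigma)$ just constructed. The symbol of the resulting homomorphism is $\alpha:\Sigma\to\prod_nS_3$. The preceding argument shows that it is not mixed piecewise affine. ∎
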